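\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[numbers]{natbib}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\bA}{\mathbf A}\newcommand{\bC}{\mathbf C}\newcommand{\bD}{\mathbf D}
\newcommand{\bH}{\mathbf H}\newcommand{\bI}{\mathbf I}\newcommand{\bL}{\mathbf L}
\newcommand{\bR}{\mathbf R}\newcommand{\bV}{\mathbf V}\newcommand{\bX}{\mathbf X}
\newcommand{\bZ}{\mathbf Z}\newcommand{\be}{\mathbf e}\newcommand{\bg}{\mathbf g}
\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}\newcommand{\bzero}{\mathbf 0}
\newcommand{\bbeta}{\bm\beta}\newcommand{\btheta}{\bm\theta}\newcommand{\bdelta}{\bm\delta}
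\newcommand{\bveps}{\bm\varepsilon}\newcommand{\bxi}{\bm\xi}
\newcommand{\bOmg}{\bm\Omega}\newcommand{\bGam}{\bm\Gamma}\newcommand{\bDel}{\bm\Delta}
\newcommand{\cS}{\mathcal S}\newcommand{\cU}{\mathcal U}\newcommand{\cG}{\mathcal G}
\newcommand{\wh}{\widehat}\newcommand{\wt}{\widetilde}
\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}\newcommand{\RR}{\mathbb R}
\newcommand{\FDR}{\mathrm{FDR}}

\begin{document}

\title{A Short Proof of Asymptotic Power One\\ for Graphical Nonlinear Knockoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Knockoffs limit false discoveries by construction, but their power needs a separate argument. Fan, Demirkaya, Li and Lv (2017) proved that Gaussian knockoffs with Lasso statistics have asymptotic power one in sparse linear models, whether the precision matrix is known or estimated by sample splitting. We give a short, self-contained proof. It tests the knockoff criterion at a single point, half the smallest signal, and it conditions on the estimated precision matrix instead of comparing approximate knockoffs with exact ones. Gaussian and chi-square tail bounds are the only concentration inequalities used. The proof needs no assumption on ties, on the number of discoveries, or on sparsity of the precision matrix. It allows $s\log(ep/s)$ to be a small multiple of the sample size, where $s$ of the $p$ features are relevant, and it squares the bound on the fraction of missed signals. We also include a brief proof of the accompanying theorem on the false discovery rate.
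\end{abstract}

\textit{Running title}: Power of knockoffs

\textit{Key words}: Knockoffs; Power; False discovery rate; Lasso; Sample splitting; Maurey's method

\section{Introduction}\label{sec:intro}

A feature selection method is judged by how few of its discoveries are false and by how many relevant features it finds. The first quality is usually measured by the false discovery rate (FDR) \cite{BH}. The knockoff filter \cite{BC} and its model-free version \cite{CFJL} control the FDR in finite samples by making each covariate compete with a synthetic copy. This guarantee says nothing about power, and in the model-free version it presumes a known covariate distribution.

Fan, Demirkaya, Li and Lv \cite{RANK} addressed both points for Gaussian covariates. Their main result is that knockoffs based on the Lasso have asymptotic power one in sparse linear models. This holds for a known precision matrix (their Theorem 1) and for their procedure RANK, which estimates the matrix from half of the sample (their Theorem 3). They also bounded the FDR of RANK under a Lipschitz assumption (their Theorem 2). Their power analysis has two layers. The first is a Lasso error bound that holds uniformly over sparse precision matrices and reduced models; it takes a proposition and six lemmas. The second locates the knockoff threshold by a case analysis of the ordered statistics. This requires the absence of ties and a prior lower bound on the number of discoveries.

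The result has since been carried over to binary features \cite{XC}, with the same case analysis, to factor designs \cite{IPAD}, and to time series \cite{TSKI}, where the Lasso error bound is taken as a hypothesis. Another line of work studies the limiting power when sample size and dimension are proportional \cite{WBC,LR}. The argument closest to ours is that of Spector and Janson \cite{SJ}. In a regime where a fixed fraction of the features is relevant, they deduce high power from the $\ell_2$ closeness of the knockoff statistics to the absolute coefficients, by separating the statistics at half a signal level.

Our proof rests on two observations. First, the threshold need not be located. It is defined as a minimum, so one admissible value bounds it, and an $\ell_2$ error bound makes half the smallest signal admissible. This is Lemma \ref{lem:threshold}, a finite-sample form of the idea in \cite{SJ}. Second, for power it does not matter whether the knockoffs are close to exact. Given the first half of the sample, the augmented design is just a Gaussian matrix with well-conditioned covariance. So the coupling, the matrix perturbation bounds and the uniformity in \cite{RANK} can all be dropped.

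What remains is the Lasso error bound for one Gaussian design. That bound is known \cite{BRT,RWY}, but it carries part of the difficulty, so we prove it in full. We use the usual basic inequality and Maurey's sampling argument, in the form given by Oliveira \cite{Oli} and Lecu\'e and Mendelson \cite{LM}. Since the sampled vectors range over a finite set, one union bound suffices, with no nets or comparison inequalities.

Section \ref{sec:oracle} treats a known precision matrix and Section \ref{sec:rank} an estimated one. Our theorems are numbered as in the 2017 arXiv version of \cite{RANK}, to which all our references point. Section \ref{sec:disc} discusses the scope of the argument. The whole proof of the power theorems is in Appendices \ref{app:threshold}--\ref{app:power}. Appendix \ref{app:fdr} treats the FDR, and Appendix \ref{app:example} shows that a sparsity condition cannot be avoided.

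\section{Power of oracle knockoffs}\label{sec:oracle}

We observe $n$ independent copies of $(\bx,Y)$, where $\bx\sim N(\bzero,\bOmg_0^{-1})$ has dimension $p$. Let $\cS_0$ be the set of relevant features, those not independent of $Y$ given the other features, and let $s=|\cS_0|$. For a selected set $\wh\cS$, write
\[
\FDR=\EE\,\frac{|\wh\cS\setminus\cS_0|}{\max(|\wh\cS|,1)},\qquad
\mathrm{Power}=\EE\,\frac{|\wh\cS\cap\cS_0|}{s}.
\]
Limits are taken as $n\to\infty$ and $p\to\infty$, and the target level $q\in(0,1)$ is fixed. For a matrix, $\|\cdot\|_2$ and $\|\cdot\|_F$ are the spectral and Frobenius norms, a subscript $\cS$ selects columns, and a subscript $\cS,\cS$ selects a principal submatrix.

\subsection{Review of Gaussian knockoffs}

Fix a diagonal matrix $\bD=\mathrm{diag}(d_1,\dots,d_p)$ with nonnegative entries. For a symmetric matrix $\bOmg$, put $\bC=\bI-\bD\bOmg$ and $\bV=2\bD-\bD\bOmg\bD$. When $\bV$ is positive definite, the knockoffs generated by $\bOmg$ are
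\begin{equation}\label{eq:knock}
\wt\bx=\bC\bx+\bV^{1/2}\bg,
\end{equation}
where $\bg\sim N(\bzero,\bI_p)$ is drawn independently of everything else for each observation. We stack the observations into $\by$, $\bX$ and $\wt\bX$. The \emph{oracle} procedure takes $\bOmg=\bOmg_0$, and we then write $\bC_0$ and $\bV_0$.

From $(\by,\bX,\wt\bX)$ one computes statistics $W_1,\dots,W_p$. They are \emph{valid} if exchanging the $j$th columns of $\bX$ and $\wt\bX$ changes the sign of $W_j$ and leaves the other statistics unchanged. The selected set is $\wh\cS=\{j:W_j\ge T\}$, where
\begin{equation}\label{eq:T}
T=\min\Big\{t\in\{|W_1|,\dots,|W_p|\}\setminus\{0\}:\ 1+|\{j:W_j\le -t\}|\le q\,|\{j:W_j\ge t\}|\Big\}
\end{equation}
and $\min\emptyset=\infty$. Omitting the $1$ can only lower $T$, so our power bounds cover that variant too. For oracle knockoffs and valid statistics, $\FDR\le q$ whatever the law of $Y$ given $\bx$ \cite[Theorem 3.4]{CFJL}. We use this fact only for Theorem \ref{thm:fdr}.

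\subsection{Power in linear models}\label{sec:linear}

Suppose that $\by=\bX\bbeta+\bveps$, with $\bveps$ independent of $\bX$, so that $\cS_0$ is the support of $\bbeta$. Put $b=\min_{j\in\cS_0}|\beta_j|$ and $\btheta=(\bbeta^T,\bzero^T)^T\in\RR^{2p}$. The Lasso coefficient difference statistics are
\begin{equation}\label{eq:lasso}
W_j=|\wh\theta_j|-|\wh\theta_{p+j}|,\qquad
\wh\btheta\in\mathop{\rm argmin}_{\bv\in\RR^{2p}}\Big\{\frac1{2n}\big\|\by-[\bX,\wt\bX]\bv\big\|_2^2+\lambda\|\bv\|_1\Big\},
\end{equation}
and any minimizer may be used. We work under four conditions.

\begin{condition}\label{c:noise}
For some constant $\sigma>0$, $\PP(\|\bveps\|_2^2>\sigma^2n)\to0$.
\end{condition}

\begin{condition}\label{c:eig}
For some fixed integer $M_0\ge1$, the eigenvalues of $\bOmg_0$ lie in $[1/M_0,M_0]$ and those of $\bV_0$ are at least $1/M_0$. We write $M=144M_0^5$.
\end{condition}

\begin{condition}\label{c:signal}
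$\lambda=C_\lambda\{(\log p)/n\}^{1/2}$ for a constant $C_\lambda\ge4\sigma M^{1/2}$, and $\kappa_n=b/\lambda\to\infty$.
\end{condition}

\begin{condition}\label{c:size}
$cqs\ge1$ for some constant $c\in(0,1)$, and $s\log(ep/s)\le n/(100M)^2$.
\end{condition}

Condition \ref{c:noise} holds for the i.i.d.\ sub-Gaussian errors of \cite{RANK} by the law of large numbers. Conditions \ref{c:eig} and \ref{c:signal} are the eigenvalue, tuning and signal strength assumptions of that paper. The constant in $\lambda$ is left unspecified there, and it must be large enough there as here: the proof of their Proposition 2 takes $\lambda$ to be at least twice a bound on the correlation between the noise and the columns.

Condition 3 of \cite{RANK} asks that $|\wh\cS|\ge cs$ with probability tending to one, for a constant $c\in(2/(qs),1)$. We keep only the resulting lower bound on $qs$. As for the upper bound on $s$, Theorem 1 of \cite{RANK} assumes a sparse model without displaying a rate. It is proved there as a case of Theorem 3, whose hypotheses force $s^2\log p=o(n)$, and this is stronger than our bound. If no bound on $s$ is imposed, the statement is false; see Appendix \ref{app:example}.

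The threshold \eqref{eq:T} enters the proof only through the following deterministic fact.

\begin{lemma}\label{lem:threshold}
Let $\wh\btheta\in\RR^{2p}$ be arbitrary, and put $W_j=|\wh\theta_j|-|\wh\theta_{p+j}|$ and $N=8\|\wh\btheta-\btheta\|_2^2/b^2$. If $1+2N\le qs$, then $|\cS_0\setminus\wh\cS|\le N$.
\end{lemma}

\begin{theorem}\label{thm:oracle}
Under Conditions \ref{c:noise}--\ref{c:size}, the oracle procedure satisfies
\begin{equation}\label{eq:main}
|\wh\cS\cap\cS_0|/s\ge1-2048M^2\kappa_n^{-2}
\end{equation}
with probability tending to one. In particular, $\mathrm{Power}\to1$.
\end{theorem}

The corresponding bound in \cite{RANK} is $1-O(\kappa_n^{-1})$. The rate $\kappa_n^{-2}$ is the one obtained there for the Lasso alone, before any filtering.

\section{Robustness to an estimated precision matrix}\label{sec:rank}

\subsection{The RANK procedure}

When $\bOmg_0$ is unknown, RANK splits the sample into two independent folds. The first fold gives a symmetric estimate $\wh\bOmg$ and a reduced model $\wt\cS\subset\{1,\dots,p\}$. On the second fold, knockoffs for all $p$ covariates are generated by $\wh\bOmg$ as in \eqref{eq:knock}. The statistics $W_j$ for $j\in\wt\cS$ are computed from $(\by,\bX_{\wt\cS},\wt\bX_{\wt\cS})$, the others are set to zero, and the threshold \eqref{eq:T} is applied. From now on $n$, $\by$, $\bX$ and $\bveps$ refer to the second fold.

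\subsection{Robustness of the FDR}

Here the response model and the valid statistics are arbitrary. Let $\FDR_n(\bOmg,\cS)$ be the FDR of the second stage when it is run with a fixed pair $(\bOmg,\cS)$. Put $\bR=(\bV_{\cS,\cS})^{1/2}$, define $\bR_0$ likewise from $\bV_0$, and let
\[
\bH=\begin{pmatrix}\bI_p&(\bC^T)_\cS-(\bC_0^T)_\cS\bR_0^{-1}\bR\\ \bzero&\bR_0^{-1}\bR\end{pmatrix}.
\]
Right multiplication by $\bH$ turns the oracle matrix $[\bX,\wt\bX_\cS]$ into one distributed as if it had been generated by $\bOmg$. This motivates the first of the next two conditions, which are Conditions 4 and 5 of \cite{RANK}. In both, $K_n$ is a positive integer, $a_n\to0$, and $L$, $C_2$, $c_1$ are positive constants.

\begin{condition}\label{c:lip}
$|\FDR_n(\bOmg,\cS)-\FDR_n(\bOmg_0,\cS)|\le L\|\bH-\bI\|_F$ whenever $|\cS|\le K_n$ and $\|\bOmg-\bOmg_0\|_2\le C_2a_n$.
\end{condition}

\begin{condition}\label{c:est}
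$|\wt\cS|\le K_n$, and $\|\wh\bOmg-\bOmg_0\|_2\le C_2a_n$ with probability $1-O(p^{-c_1})$.
\end{condition}

\begin{theorem}\label{thm:fdr}
Under Conditions \ref{c:eig} and \ref{c:lip}, $|\FDR_n(\bOmg,\cS)-\FDR_n(\bOmg_0,\cS)|=O(K_n^{1/2}a_n)$ uniformly over the pairs $(\bOmg,\cS)$ in Condition \ref{c:lip}. If Condition \ref{c:est} also holds, the FDR of RANK is at most $q+O(K_n^{1/2}a_n)+O(p^{-c_1})$.
\end{theorem}

We include this theorem for completeness. Its proof is a condensed form of the one in \cite{RANK}, and the power results do not use it.

\subsection{Robustness of the power}

We return to the linear model. The statistics are those of \eqref{eq:lasso}, with the constraint $v_j=v_{p+j}=0$ for $j\notin\wt\cS$. (At this point \cite{RANK} scales the loss by $1/n$, which changes $\lambda$ by a factor of two.) Consider the first-fold event
\[
\cG=\big\{\|\wh\bOmg-\bOmg_0\|_2\le(2M_0)^{-3}\ \text{ and }\ \wt\cS\supset\cS_0\big\}.
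\]

\begin{theorem}\label{thm:rank}
Under Conditions \ref{c:noise}--\ref{c:size}, the following holds for all large $n$. Given any realization of the first fold in $\cG$, RANK satisfies \eqref{eq:main} with conditional probability at least $1-\pi_n$, where
\[
\pi_n=2e^{-n/32}+4/p+\PP(\|\bveps\|_2^2>\sigma^2n)\to0.
\]
In particular, $\mathrm{Power}\to1$ whenever $\PP(\cG)\to1$.
\end{theorem}

This contains Theorem 3 of \cite{RANK}. That theorem is stated on the screening event $\wt\cS\supset\cS_0$, and its Condition 7 gives $\|\wh\bOmg-\bOmg_0\|_2=O(a_n)=o(1)$ with probability tending to one. Its constant $c\in(1/(qs),1)$ gives the first half of Condition \ref{c:size}, and its hypothesis $sK_n\{(\log p)/n\}^{1/2}\to0$ gives the second half. The other hypotheses made there are not needed. They are the sparsity of $\bOmg_0$ and $\wh\bOmg$, the rate conditions on $a_n$ and $K_n$, the absence of ties, and the presence of $cs$ signals much larger than $\{s(\log p)/n\}^{1/2}$.

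\section{Discussions}\label{sec:disc}

The proof shows that power and FDR control depend on different properties of the knockoffs. Power needs only a well-conditioned augmented design, so $\wh\bOmg$ need not even be consistent. The accuracy of $\wh\bOmg$ matters for the FDR, where we have kept the Lipschitz assumption of \cite{RANK}.

Lemma \ref{lem:threshold} applies to any estimator with an $\ell_2$ error bound, so the Lasso may be replaced by other sparse regression methods. On the other hand, our conditioning step depends on sample splitting, and our Lasso bound on a sufficiently large $C_\lambda$. As in \cite{RANK}, the theory does not cover RANK without splitting or with a cross-validated penalty.

\appendix
\section{Proofs of main results}

\subsection{Proof of Lemma \ref{lem:threshold}}\label{app:threshold}

Put $\bdelta=\wh\btheta-\btheta$, and call $j$ \emph{bad} if $\big|W_j-|\beta_j|\big|\ge b/2$. Since $(W_j-|\beta_j|)^2\le2\delta_j^2+2\delta_{p+j}^2$, at most $N$ indices are bad. Every other index has $W_j>-b/2$, and has $W_j>b/2$ if it belongs to $\cS_0$. Hence
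\[
1+|\{j:W_j\le-b/2\}|\le1+N\le q(s-N)\le q\,|\{j:W_j\ge b/2\}|.
\]
In particular, some $|W_j|$ is at least $b/2$. Let $t$ be the smallest such value. Replacing $b/2$ by $t$ changes neither set in the display, so $T\le t$. Thus $\wh\cS\supset\{j:W_j\ge b/2\}$, and only bad indices of $\cS_0$ can be missed. \qed

\subsection{Lemma \ref{lem:cov} and its proof}

\begin{lemma}\label{lem:cov}
Assume Condition \ref{c:eig}, and let $\bOmg$ be symmetric with $\|\bOmg-\bOmg_0\|_2\le(2M_0)^{-3}$. Then $\bV$ is positive definite, and the covariance matrix of any subvector of $(\bx^T,\wt\bx^T)^T$ has its eigenvalues in $[1/M,M]$.
\end{lemma}

\begin{proof}
The diagonal entries $2d_j-d_j^2(\bOmg_0)_{jj}$ of $\bV_0$ are positive, so $\|\bD\|_2\le2M_0$. Also $\bzero\preceq\bOmg\preceq2M_0\bI$. Therefore $\|\bC\|_2\le5M_0^2$ and
\[
(2M_0)^{-1}\bI\preceq\bV_0-\bD(\bOmg-\bOmg_0)\bD=\bV\preceq2\bD\preceq4M_0\bI.
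\]
By \eqref{eq:knock}, the covariance matrix of $(\bx^T,\wt\bx^T)^T$ is
\[
\bL\begin{pmatrix}\bOmg_0^{-1}&\bzero\\ \bzero&\bV\end{pmatrix}\bL^T,
\qquad\text{where}\quad \bL^{\pm1}=\begin{pmatrix}\bI&\bzero\\ \pm\bC&\bI\end{pmatrix}.
\]
The middle factor has eigenvalues in $[1/(4M_0),4M_0]$, and $\|\bL^{\pm1}\|_2\le6M_0^2$. So the product has eigenvalues in $[1/M,M]$, and so do its principal submatrices.
\end{proof}

\subsection{Proposition \ref{prop:lasso} and its proof}

\begin{proposition}\label{prop:lasso}
Let $\bZ$ be an $n\times m$ matrix, $m\le2p$, with independent $N(\bzero,\bGam)$ rows. Suppose that the eigenvalues of $\bGam$ lie in $[1/M,M]$ for an integer $M$, and that $1\le s\le p$ and $s\log(ep/s)\le n/(100M)^2$.

(a) With probability at least $1-2e^{-n/32}$,
\begin{equation}\label{eq:re}
\frac{\|\bv\|_2^2}{2M}\le\frac{\|\bZ\bv\|_2^2}{n}+\frac{\|\bv\|_1^2}{64Ms}\qquad\text{for all }\bv\in\RR^m.
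\end{equation}

(b) Let $\by=\bZ\btheta+\bveps$, where $\btheta$ has $s$ nonzero entries and $\bveps$ is a fixed vector with $\|\bveps\|_2^2\le\sigma^2n$. Let $\lambda\ge4\sigma\{M(\log p)/n\}^{1/2}$. With probability at least $1-2e^{-n/32}-4/p$, every minimizer $\wh\btheta$ of $(2n)^{-1}\|\by-\bZ\bv\|_2^2+\lambda\|\bv\|_1$ satisfies $\|\wh\btheta-\btheta\|_2\le16M\lambda s^{1/2}$.
\end{proposition}

\begin{proof}
(a) Put $k=129M^2s$. Let $\cU$ be the set of sums of $k$ signed coordinate vectors $\pm\be_j$, with repetitions allowed. Counting multisets gives
\[
|\cU|\le\binom{4p+k}{k}\le\{e(1+4p/k)\}^k\le(ep/s)^{2k}\le e^{n/32}.
\]
For $\bu\ne\bzero$, the ratio $\|\bZ\bu\|_2^2/(\bu^T\bGam\bu)$ is $\chi_n^2$. By Chernoff's bound it lies outside $[n/2,2n]$ with probability at most $2e^{-n/16}$. So with probability at least $1-2e^{-n/32}$ it lies inside for all nonzero $\bu\in\cU$. On this event the matrix $\bA=n^{-1}\bZ^T\bZ-\bGam/2$ satisfies $\bu^T\bA\bu\ge0$ on $\cU$. Taking $\bu=k\be_j$ also gives $A_{jj}\le2M$.

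Fix such a $\bZ$ and, by homogeneity, a vector $\bv$ with $\|\bv\|_1=1$. Draw $\bxi_1,\dots,\bxi_k$ independently, each equal to $\mathrm{sgn}(v_j)\be_j$ with probability $|v_j|$. Each has mean $\bv$, and their sum $\bu$ lies in $\cU$. Averaging over the draws,
\[
0\le\EE\,\bu^T\bA\bu=k(k-1)\,\bv^T\bA\bv+k\sum_j|v_j|A_{jj}.
\]
Hence $\bv^T\bA\bv\ge-2M/(k-1)\ge-1/(64Ms)$. Since $\bv^T\bGam\bv\ge\|\bv\|_2^2/M$, this gives \eqref{eq:re}.

(b) Each entry of $n^{-1}\bZ^T\bveps$ is centered Gaussian with variance at most $M\sigma^2/n$. So $\|n^{-1}\bZ^T\bveps\|_\infty\le\lambda/2$, except with probability at most $2m\exp\{-n\lambda^2/(8M\sigma^2)\}\le4/p$. Assume this bound and \eqref{eq:re}. Let $\bdelta=\wh\btheta-\btheta$ and let $J$ be the support of $\btheta$. Comparing the objective at $\wh\btheta$ and at $\btheta$ gives
\[
\frac{\|\bZ\bdelta\|_2^2}{2n}\le\frac{\bveps^T\bZ\bdelta}{n}+\lambda\big(\|\btheta\|_1-\|\btheta+\bdelta\|_1\big)
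\le\frac\lambda2\|\bdelta\|_1+\lambda\big(2\|\bdelta_J\|_1-\|\bdelta\|_1\big).
\]
Thus $n^{-1}\|\bZ\bdelta\|_2^2+\lambda\|\bdelta\|_1\le4\lambda s^{1/2}\|\bdelta\|_2$. This bounds both terms on the right of \eqref{eq:re}, and we obtain
\[
\frac{\|\bdelta\|_2^2}{2M}\le4\lambda s^{1/2}\|\bdelta\|_2+\frac{\|\bdelta\|_2^2}{4M}.
\]
Therefore $\|\bdelta\|_2\le16M\lambda s^{1/2}$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:oracle} and \ref{thm:rank}}\label{app:power}

Condition on a first fold in $\cG$ and on an error vector with $\|\bveps\|_2^2\le\sigma^2n$. The second-fold covariates and the vectors $\bg$ in \eqref{eq:knock} are independent of both. So $\bZ=[\bX_{\wt\cS},\wt\bX_{\wt\cS}]$ has i.i.d.\ centered Gaussian rows, and by Lemma \ref{lem:cov} their covariance has eigenvalues in $[1/M,M]$. Since $\wt\cS\supset\cS_0$, both $\btheta$ and $\wh\btheta$ vanish outside the columns of $\bZ$, and Proposition \ref{prop:lasso}(b) applies. Averaging over $\bveps$, we find that with conditional probability at least $1-\pi_n$,
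\[
N=8\|\wh\btheta-\btheta\|_2^2/b^2\le2048M^2\kappa_n^{-2}s.
\]
As $\kappa_n\to\infty$, the right side is at most $(1-c)qs/2$ for large $n$. Then $1+2N\le cqs+(1-c)qs=qs$, and Lemma \ref{lem:threshold} gives \eqref{eq:main}. Taking expectations, $\mathrm{Power}\ge\{1-o(1)\}\PP(\cG)$. This proves Theorem \ref{thm:rank}. Theorem \ref{thm:oracle} is the case $\wh\bOmg=\bOmg_0$ and $\wt\cS=\{1,\dots,p\}$. \qed

\subsection{Proof of Theorem \ref{thm:fdr}}\label{app:fdr}

For large $n$, Lemma \ref{lem:cov} and the bounds in its proof apply to every $\bOmg$ in Condition \ref{c:lip}. The symmetric matrix $\bDel=\bR-\bR_0$ satisfies
\[
\bR\bDel+\bDel\bR_0=\bR^2-\bR_0^2=\{\bD(\bOmg_0-\bOmg)\bD\}_{\cS,\cS}.
\]
Evaluate this quadratic form at a unit eigenvector $\bv$ of $\bDel$ with eigenvalue $\mu$. We get $|\mu|\,\bv^T(\bR+\bR_0)\bv\le4M_0^2C_2a_n$. Since $\bR+\bR_0\succeq\bR_0\succeq M_0^{-1/2}\bI$, it follows that $\|\bDel\|_2=O(a_n)$. The nonzero blocks of $\bH-\bI$ are
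\[
\{(\bOmg_0-\bOmg)\bD\}_\cS-(\bC_0^T)_\cS\bR_0^{-1}\bDel\qquad\text{and}\qquad\bR_0^{-1}\bDel.
\]
Each has at most $K_n$ columns and spectral norm $O(a_n)$. Hence $\|\bH-\bI\|_F=O(K_n^{1/2}a_n)$ uniformly, and Condition \ref{c:lip} gives the first claim.

Valid statistics on a fixed set $\cS$ remain valid when extended by zero, so $\FDR_n(\bOmg_0,\cS)\le q$ by \cite[Theorem 3.4]{CFJL}. Given the first fold, the FDR of RANK is $\FDR_n(\wh\bOmg,\wt\cS)$. This is at most $q+O(K_n^{1/2}a_n)$ on the event in Condition \ref{c:est} and at most $1$ elsewhere. Averaging gives the second claim. \qed

\section{Additional details: the need for a sparsity condition}\label{app:example}

This appendix is not used above. We construct models that meet every displayed hypothesis of Theorem 1 of \cite{RANK}, for any $C_\lambda>0$, and have power at most $1/2$.

Take $\bOmg_0=\bD=\bI$ and standard normal errors, so that $\bZ=[\bX,\wt\bX]$ has i.i.d.\ $N(0,1)$ entries. Let $s=2n$ and $p=An$ for a fixed integer $A\ge2$. For a design with a continuous distribution, the Lasso solution is almost surely unique and has linearly independent active columns \cite{Tib}. Hence $|\wh\cS|\le n$ and $\mathrm{Power}\le1/2$, whatever the coefficients. Ties have probability zero: given $\bZ$, the active set and the signs, the active coefficients are a surjective affine function of $\by$, and $\by$ has a density.

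It remains to choose coefficients with $b\ge1$ such that $|\wh\cS|\ge cs$ for a constant $c>0$ with probability tending to one. Let $r=\lfloor\eta n\rfloor$, where $\eta>0$ is so small that $r\log(ep/r)\le n/10^4$. Then \eqref{eq:re} holds with $M=1$ and $r$ in place of $s$, with probability tending to one. Write $\btheta=h\btheta_1+\btheta_2$, where $h\ge1$ and $\btheta_1,\btheta_2$ are the indicators of disjoint subsets of $\{1,\dots,p\}$ of sizes $r$ and $s-r$. Put
\[
\bveps'=\bveps+\bZ\btheta_2,\qquad a=\|\bveps'\|_2^2/(2n),\qquad\bdelta=\wh\btheta-h\btheta_1,\qquad t=\|\bdelta\|_2.
\]
Comparing the objective at $\wh\btheta$ and at $h\btheta_1$ gives
\[
(2n)^{-1}\|\bveps'-\bZ\bdelta\|_2^2+\lambda\|\bdelta\|_1\le a+2\lambda r^{1/2}t.
\]
Therefore $n^{-1}\|\bZ\bdelta\|_2^2\le8a+8\lambda r^{1/2}t$ and $\|\bdelta\|_1\le a/\lambda+2r^{1/2}t$. Substituting in \eqref{eq:re},
\[
\tfrac38t^2\le8a+8\lambda r^{1/2}t+a^2/(32r\lambda^2).
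\]
So $t$ is bounded by a random variable that does not depend on $h$. Choose $h=h_n$ so large that $t\le h/4$ with probability tending to one. On that event, apply Lemma \ref{lem:threshold} with $h\btheta_1$ in place of $\btheta$. We have $N\le1/2$ and, for large $n$, $qr\ge2$. Hence all $r$ large signals are selected, and $|\wh\cS|\ge r\ge\eta s/3$, as required.

\end{document}
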